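\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Esp}{\mathcal{E}^{\mathrm{sp}}_G}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hsp}{\mathcal{H}^{\mathrm{sp}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\Loc}{Loc}
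\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{xxthm}{Theorem}
\newtheorem{xxcor}[xxthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The range of the equivariant classification theorem]{The exact range of the classification theorem in equivariant orthogonal calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yavuz classified the $(p,q)$-homogeneous functors of $C_2$-equivariant orthogonal calculus by genuine $C_2$-spectra. We determine exactly how far such a classification extends, for every compact Lie group $G$. The space-valued functors concentrated in a given range of degrees are classified by diagrams of genuine $G$-spectra if and only if direct sum and induction both carry degrees in the range to degrees above it. Spectrum-valued functors are classified in every range. For $C_2$, the largest range that starts at $(p,q)$ is cut off at $(2p,2q)$ and at $(p+q,p+q)$. Beyond these ranges, we classify reduced polynomial functors by genuine spectra and $k$-invariants.
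\end{abstract}

\maketitle

\section{Introduction}

A polynomial function is the sum of its homogeneous parts. A polynomial functor is only an iterated extension of its homogeneous parts. Each part is an object of stable homotopy theory, but the extensions usually are not. One can therefore ask how many degrees stable homotopy theory is able to describe at once.

In the orthogonal calculus of Weiss \cite{Wei95}, a functor from inner product spaces to pointed spaces that is homogeneous of degree $n\geq 1$ has the form
\[
V\mapsto \Omega^\infty[(S^{nV}\wedge\Theta)_{hO(n)}]
\]
for a spectrum $\Theta$ with an $O(n)$-action. Barnes and Oman \cite{BO13} made this an equivalence of homotopy theories. Yavuz \cite[Theorems 1 and 2]{Yav25} proved the analogue for functors on $C_2$-representations. There a degree is a representation $\R^{p,q}$, and for $p,q\geq1$ the homogeneous functors of that degree correspond to genuine $C_2$-spectra with an action of $O(\R^{p,q})$. Bhattacharya and Hu \cite[Theorem 6.35]{BH24} treat finite groups. Their degree must be a sum of one-dimensional representations, their derivative must be bounded below, and their spectra are indexed on a universe that is usually incomplete. They ask whether genuine spectra can be obtained in general.

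Each of these theorems describes a single layer. We consider an arbitrary range of degrees for an arbitrary compact Lie group $G$, and decide when the classification by genuine spectra holds.

\subsection*{Main results and organisation}

A \emph{degree} is a representation $W$ of a closed subgroup $H\leq G$. An \emph{ideal} $I$ consists of sets $I(H)$ of isomorphism classes of $H$-representations, closed under conjugation, restriction to subgroups, and passage to larger representations. A functor $X$ is \emph{$I$-polynomial} if
\[
X(V)\longrightarrow \holim_{0\neq U\subseteq W}X(V\oplus U)
\]
is an equivalence of $H$-spaces for all $H$, all $W\in I(H)$ and all $H$-representations $V$. Thus $I$ lists the degrees that are absent from $X$. A functor is \emph{$I$-reduced} if its $I$-polynomial approximation $T_IX$ is trivial.

For ideals $J\subseteq I$, let $\HH(I,J)$ be the $\infty$-category of pointed functors that are $J$-polynomial and $I$-reduced. Their degrees lie in the range $P(H)=I(H)\setminus J(H)$. The classifying objects are contravariant diagrams $\Theta$ on linear isometries, with a genuine $H$-spectrum $\Theta(W)$ for each $W\in I(H)$, such that $\Theta(W)\simeq0$ for $W\in J(H)$. They form an $\infty$-category $\DD(I,J)$, see Definition \ref{def:stable}.

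\begin{xxthm}[Theorem \ref{thm:main}]\label{A}
Let $G$ be a compact Lie group and let $J\subseteq I$ be ideals. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an equivalence $\DD(I,J)\simeq\HH(I,J)$ that sends $\Theta$ to
\[
V\mapsto\Omega^\infty\int^{W}\Theta(W)\wedge S^{W\otimes V}.
\]
\item Every functor in $\HH(I,J)$ is $\Omega^\infty$ of a functor to genuine $G$-spectra.
\item The pair $(I,J)$ is \emph{metastable}, meaning that
\begin{enumerate}
\item[\textup{(M1)}] $W\oplus W'\in J(H)$ for all $H$ and all $W,W'\in P(H)$;
\item[\textup{(M2)}] $\Ind_K^HW\in J(H)$ for all proper inclusions $K<H$ and all $W\in P(K)$.
\end{enumerate}
\end{enumerate}
\end{xxthm}

If $\Ind_K^HW$ is infinite-dimensional, we say that it lies in $J(H)$ when some finite-dimensional subrepresentation does. Condition (M1) alone is equivalent to the stability of $\HH(I,J)$, by Proposition \ref{prop:stable}. Condition (M2) has no non-equivariant counterpart, and accounts for the transfers. For spectrum-valued functors neither condition is needed.

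\begin{xxthm}[Theorem \ref{thm:spectra}]\label{B}
The coend above is an equivalence from all diagrams of genuine $G$-spectra to all functors with values in genuine $G$-spectra. For any ideals $J\subseteq I$, it identifies $\DD(I,J)$ with the $J$-polynomial, $I$-reduced spectrum-valued functors.
\end{xxthm}

For $G=C_2$, write $(p,q)$ for the ideal generated by $\R^{p,q}$. The theorem of Yavuz is the case $I=(p,q)$, $J=(p+1,q)\cup(p,q+1)$ of Theorem \ref{A}, see Example \ref{ex:homog}. The optimal ranges are much larger.

\begin{xxcor}[Corollary \ref{cor:ranges}]
For $G=C_2$, let $J\subseteq I=(p,q)$ be generated by $C_2$-representations. The classification holds if and only if $J$ contains both $\R^{2p,2q}$ and $\R^{p+q,p+q}$. For any $G$ and $n\leq m$, it holds for the range of degrees with $n\leq\dim W\leq m$ if and only if $m\leq 2n-1$.
\end{xxcor}

In particular, the range from $(p,q)$ to $(2p,2q)$ is always stable, but it consists of genuine infinite loop functors only when $p=q$. Condition (M2) also shows that one-dimensional directions cannot give genuine layers in general. For $G=C_3$, it fails for the ideals generated by $\R^n$ and $\R^{n+1}$.

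Longer ranges can be assembled from metastable ones. The resulting classification is inductive, and we do not give a closed form for it.

\begin{xxthm}[Theorem \ref{thm:kinv}]\label{C}
Let $J\subseteq I\subseteq M$ be ideals, with $(I,J)$ metastable and $M(H)\oplus I(H)\subseteq J(H)$ for all $H$. Taking fibres identifies $\HH(M,J)$ with the $\infty$-category of triples consisting of $B\in\HH(M,I)$, $\Theta\in\DD(I,J)$ and a pointed natural map
\[
B(V)\longrightarrow\Omega^\infty\Sigma\int^W\Theta(W)\wedge S^{W\otimes V}.
\]
\end{xxthm}

This covers all reduced functors of finite degree and, for $C_2$ and $p,q\geq1$, all $(1,1)$-reduced functors that are $(p,q)$-polynomial in the sense of \cite{Yav25}.

We build on several non-equivariant results. Theorem \ref{B} is the genuine equivariant form of the classification of spectrum-valued polynomial functors by Barnes, K\k{e}dziorek and Taggart \cite[Theorem A]{BKT25}, and we follow them in using sphere functors as generators. Delooping in the range from $n$ to $2n-1$ is a familiar phenomenon when there is no group, compare \cite{ADL08}. The treatment of orthogonal calculus through left exact localisations and the Blakers--Massey theorem is due to Anel, Biedermann, Finster and Joyal \cite{ABFJ26}, and the proof of Theorem \ref{C} adapts their delooping argument in \cite{ABFJ18}.

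Section \ref{sec:cats} sets up the categories. Section \ref{sec:poly} shows that $T_I$-equivalences are detected on fixed points. This is the main tool, because on fixed points one can differentiate along irreducible representations of any dimension. Section \ref{sec:ranges} studies the two conditions, and Section \ref{sec:class} proves the classification.

\subsection*{Notation and conventions}

Subgroups are closed, and $K<H$ denotes a proper subgroup. Descending chains of subgroups terminate, so we may argue by induction over subgroups. Representations are orthogonal and finite-dimensional, except for $\Ind_K^HW$, which is the union of the finite-dimensional subrepresentations of the space of continuous sections of $H\times_KW\to H/K$. For $H$-representations we put $\ip WV=(W\otimes V)^H$, which we identify with the space of equivariant linear maps $W\to V$. The $C_2$-representation $\R^{p,q}$ has $p$ trivial and $q$ sign summands.

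We write $\mathcal S$ and $\Sp$ for the $\infty$-categories of spaces and spectra, $\Map$ and $\map$ for mapping spaces and spectra, and $Q=\Omega^\infty\Sigma^\infty$. Constructions are derived. Equivariant spectra are genuine, and we use the following facts from \cite{LMS86,MM02}. The geometric fixed point functors $\Phi^H$ preserve colimits and smash products, jointly detect equivalences, and satisfy $\Phi^H\Sigma^\infty X\simeq\Sigma^\infty X^H$. With $\PP_H$ the family of proper subgroups of $H$, there is a cofibre sequence
\begin{equation}\label{eq:isotropy}
(E\PP_{H+}\wedge Z)^H\to Z^H\to\Phi^HZ.
\end{equation}
Finally, if $T$ is the tangent $K$-representation of $H/K$, the collapse map induces the Wirthm\"uller equivalence $H_+\wedge_KZ\simeq\coind_K^H(S^T\wedge Z)$, see \cite[II.6]{LMS86}.

\section{Equivariant functor categories}\label{sec:cats}

We introduce space-valued functors, spectrum-valued functors and diagrams, together with their fixed points. We then compute the derivatives of the sphere functors.

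\subsection{The input functors}

Let $\LL$ be the topological category of finite-dimensional inner product spaces and linear isometric embeddings. Let $\LL_H$ be the category of $H$-representations, with morphism spaces $\LL(U,V)^H$.

\begin{definition}
A \emph{$G$-functor} is a continuous functor $X$ from $\LL$ to $G$-spaces. For $H\leq G$ and an $H$-representation $V$, give $X(V)$ the diagonal $H$-action, and define
\[
X^H\colon\LL_H\to\mathcal S,\qquad V\mapsto X(V)^H.
\]
A map $f$ is an \emph{equivalence} if every $f^H$ is an objectwise weak equivalence. We write $\EE_G$ for the resulting $\infty$-category.
\end{definition}

As in \cite[V.1]{MM02}, $G$-functors are the same as enriched functors on $G$-representations. Every representation of a subgroup of $C_2$ extends to $C_2$, so the pointed objects of $\EE_{C_2}$ form the input homotopy theory of \cite{Yav25}.

The functor $X\mapsto X^H(V)$ is represented by $G\times_H\LL(V,-)$. The products of these objects with discs are the cells of the projective model structure. Hence $\EE_G$ is presentable and is generated by them under colimits. The functors $(-)^H$ preserve limits and colimits. We call a $G$-functor \emph{finite} if it is a finite cell complex.

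If $\xi$ is a $G$-vector bundle over a closed $G$-manifold, then the functor $\LL(\xi,-)$ of embeddings of the fibres of $\xi$ is finite. Indeed, it has one cell for each cell of a finite $G$-CW structure on the base \cite{Ill83}. In particular, restriction to subgroups preserves finite functors.

Let $A$ be a $K$-functor and let $A_x$ be the fibre of $G\times_KA$ over $x\in G/K$. The manifold $(G/K)^H$ is a finite union of orbits of the centraliser of $H$, so $(G\times_KA)^H$ is a bundle of functors over it. Thus
\begin{equation}\label{eq:induced}
(G\times_KA)^H\simeq\colim_{x\in(G/K)^H}(A_x)^H.
\end{equation}
The same holds for pointed functors and for contravariant functors. We also write $W_x$ for the fibre of $G\times_KW$. For $x\in(G/K)^H$ it is the restriction to $H$ of a conjugate of $W$, and its isomorphism class is locally constant in $x$.

\begin{lem}\label{lem:relative}
Let $f\colon X\to Y$ be a map of $H$-functors such that $f^K$ is an equivalence for all $K<H$. For every $H$-functor $A$, the following square is cartesian.
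\[\begin{tikzcd}
\Map_{\EE_H}(A,X)\ar[r]\ar[d]&\Map(A^H,X^H)\ar[d]\\
\Map_{\EE_H}(A,Y)\ar[r]&\Map(A^H,Y^H)
\end{tikzcd}\]
\end{lem}

\begin{proof}
Every corner sends colimits in $A$ to limits, so we may take $A=H\times_K\LL(V,-)$. If $K=H$, the horizontal maps are equivalences by the Yoneda lemma. If $K<H$, then $A^H$ is empty and the vertical maps are equivalences.
\end{proof}

\subsection{The stable categories}

A \emph{system} $P$ is a collection of sets $P(H)$ of isomorphism classes of $H$-representations that is closed under conjugation and restriction. An ideal is a system in which each set is upward closed.

\begin{definition}\label{def:stable}
Let $\Esp$ be the $\infty$-category of continuous functors $E$ from $\LL$ to orthogonal $G$-spectra. A map is an equivalence if its value at $V$ is a stable equivalence of $H$-spectra, for every $H\leq G$ and every $H$-representation $V$.

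For a system $P$, define $\DD_P$ in the same way from contravariant functors $\Theta$, testing equivalences only at the representations $W\in P(H)$. For ideals $J\subseteq I$, let $\DD(I,J)\subseteq\DD_I$ be the full subcategory of those $\Theta$ for which the $H$-spectrum $\Theta(W)$ vanishes whenever $W\in J(H)$.
\end{definition}

Both $\Esp$ and $\DD_P$ come from model structures transferred along the evaluation functors. To see that the transfer applies, note that evaluation at $V$ has left adjoint $Z\mapsto(G\times\LL(V,-))_+\wedge_HZ$. For a $K$-representation $U$, the space $G\times\LL(V,U)$ is a closed $(K\times H)$-manifold on which each factor acts freely. So the value at $U$ is built from finitely many restrictions followed by inductions, and it preserves cofibrations and acyclic cofibrations by \cite[V.2]{MM02}. The contravariant case is identical.

It follows that these $\infty$-categories are stable and presentable, with objectwise limits and colimits. They are generated by the objects $\Sigma^\infty_+G\times_H\LL(V,-)$ and by the objects $\Sigma^\infty_+G\times_H\LL(-,W)$ with $W\in P(H)$, respectively. There is an objectwise adjunction $(\Sigma^\infty,\Omega^\infty)$ between pointed $G$-functors and $\Esp$.

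Define $\Phi^HE\colon\LL_H\to\Sp$ by $V\mapsto\Phi^H(E(V))$. For a pointed $H$-functor $A$, let $\Nat(A,E)$ be the genuine $H$-spectrum of natural transformations, with the conjugation action.

\begin{lem}\label{lem:phinat}
If $A$ is finite, then $\Nat(A,-)$ preserves colimits, and evaluation induces an equivalence
\[
\Phi^H\Nat(A,E)\simeq\map(\Sigma^\infty A^H,\Phi^HE).
\]
\end{lem}

\begin{proof}
By induction over cells, take $A=H_+\wedge_K\LL(V,-)_+$. Then $\Nat(A,E)=\coind_K^HE(V)$, which preserves colimits by the Wirthm\"uller equivalence. If $K=H$, both sides are $\Phi^HE(V)$. If $K<H$, both vanish.
\end{proof}

\subsection{Derivatives}

Let $V$ and $W$ be $H$-representations. Over $\LL(V,V')$ there is a vector bundle whose fibre at $f$ is $W\otimes f(V)^\perp$. Write $S_W(V,V')$ for its sphere bundle and $\JJ_W(V,V')$ for its Thom space. Then $\JJ_W(V,-)$ is the mapping cone of the map of $H$-functors
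\[
s_{W,V}\colon S_W(V,-)\to\LL(V,-),
\]
and $\JJ_W(0,-)=S^{W\otimes-}$. We put $\Sph_W=\Sigma^\infty S^{\ip W-}\colon\LL_H\to\Sp$.

\begin{lem}\label{lem:cells}\leavevmode
\begin{enumerate}
\item The $H$-functors $S_W(V,-)$ and $\JJ_W(V,-)$ are finite.
\item The functor $S_W(V,-)^H$ is built from finitely many cells $\LL_H(V\oplus U,-)\times D^m$, where $U\subseteq W$ is a subrepresentation and $m<\dim\ip WU$.
\item The functors $\Sph_W$ are compact generators of $\Fun(\LL_H,\Sp)$.
\end{enumerate}
\end{lem}

\begin{proof}
Polar decomposition and the spectral theorem identify $S_W(V,-)$ with the homotopy colimit of $\LL(V\oplus U,-)$ over the topological poset of non-zero subspaces $U\subseteq W$, see \cite[Proposition 4.2]{Wei95}. The identification commutes with isometries of $V$ and $W$, so it is equivariant. The $k$-th skeleton is obtained by attaching $\LL(V\oplus\xi,-)\times\Delta^k$ along $\LL(V\oplus\xi,-)\times\partial\Delta^k$. Here $\xi$ is the bundle with fibre $U_k$ over the closed $H$-manifold of flags $0\neq U_0\subsetneq\dots\subsetneq U_k\subseteq W$. This proves (1).

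On fixed points, only flags of subrepresentations remain. A component $C$ of these, with $U_k\cong U$, contributes cells $\LL_H(V\oplus U,-)\times D^m$ with $m\leq\dim C+k$. Take $V=0$ and evaluate at $U$. The open stratum belonging to $C$ is then a non-empty manifold of dimension at least $\dim C+k$, and it injects into the unit sphere of $\ip WU$. This proves (2).

The sphere $S^{\ip W-}$ is the unreduced suspension of $S_W(0,-)^H$, so $\Sph_W$ is compact. The non-injective maps and the point at infinity form a subcomplex, whose cells involve only proper subrepresentations of $W$. By polar decomposition, the quotient is $\LL_H(W,-)_+\wedge S^d$ for some $d$. Induction on $\dim W$ now shows that the functors $\Sph_W$ generate all representable functors.
\end{proof}

For $E\colon\LL_H\to\Sp$, define the derivative $E^{(U)}(V)=\map(\Sigma^\infty\JJ_U(V,-)^H,E)$. The next statement is the fixed point version of \cite[Proposition 2.2]{Wei95}.

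\begin{prop}\label{prop:fibre}
For every irreducible $H$-representation $\lambda$ there is a fibre sequence
\[
E^{(U\oplus\lambda)}(V)\to E^{(U)}(V)\to\Omega^{\ip U\lambda}E^{(U)}(V\oplus\lambda).
\]
\end{prop}

\begin{proof}
Let $\omega\in\ip\lambda\lambda$ correspond to the identity. By Schur's lemma, a non-zero vector of $\ip\lambda{f(V)^\perp}$ is uniquely of the form $t(1\otimes b)\omega$, with $t>0$ and $b\in\LL_H(\lambda,f(V)^\perp)$. A point of $\JJ_U(V\oplus\lambda,V')^H\wedge S^{\ip U\lambda}$ other than the base point is a triple $(f,b,x)$ with $x\in\ip U{f(V)^\perp}$. Forgetting $b$ gives a map to $\JJ_U(V,V')^H$. Its mapping cone, with cone coordinate $t\in[0,\infty]$, is identified with $\JJ_{U\oplus\lambda}(V,V')^H$ by
\[
(f,b,x,t)\mapsto(f,\,x+t(1\otimes b)\omega).
\]
Now take maps into $E$.
\end{proof}

The following calculation goes back to \cite[Example 5.7]{Wei95} when $H$ is trivial; see also \cite{ADL08,BKT25}.

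\begin{prop}\label{prop:spheres}
The pairing $(g,y,(f,x))\mapsto(1\otimes f)y+(g\otimes1)x$ induces an equivalence
\[
\mu_U\colon\LL_H(U,W)_+\wedge\Sph_W(V)\to\Sph_W^{(U)}(V).
\]
In particular, $\Sigma^\infty_+\LL_H(U,W)\simeq\map(\Sph_U,\Sph_W)$.
\end{prop}

\begin{proof}
For $U=0$ this is the Yoneda lemma. We pass from $U$ to $U\oplus\lambda$, with $\lambda$ irreducible. Let $N$ be the Thom space of the bundle over $\LL_H(U,W)$ whose fibre at $g$ consists of the equivariant linear maps $a\colon\lambda\to g(U)^\perp$. Its sphere bundle is $\LL_H(U\oplus\lambda,W)$. Consider the square
\[\begin{tikzcd}
\LL_H(U,W)_+\wedge\Sph_W(V)\ar[r]\ar[d,"\mu_U"']&N\wedge\Sph_W(V)\ar[d,"\nu"]\\
\Sph_W^{(U)}(V)\ar[r]&\Omega^{\ip U\lambda}\Sph_W^{(U)}(V\oplus\lambda).
\end{tikzcd}\]
The top map is the zero section, and $\nu$ is induced by the pairing
\[
((g,a),y,(f,b,x))\mapsto(1\otimes f)y+(g\otimes1)x+(a\otimes b)\omega.
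\]
The square commutes, as one sees by setting $a=0$. There is a homeomorphism
\[
N\wedge S^{\ip U\lambda}\cong\LL_H(U,W)_+\wedge S^{\ip W\lambda},\qquad(g,a,z)\mapsto(g,(a\otimes1)\omega+(g\otimes1)z),
\]
under which $\nu$ is adjoint to $\mu_U$ at $V\oplus\lambda$. So both vertical maps are equivalences.

The fibre of the top map is $\LL_H(U\oplus\lambda,W)_+\wedge\Sph_W(V)$, by means of the null-homotopy $(g,a,t)\mapsto(g,ta)$. The fibre of the bottom map is given by Proposition \ref{prop:fibre}. Since
\[
(g\otimes1)x+(ta\otimes b)\omega=((g\oplus a)\otimes1)(x+t(1\otimes b)\omega),
\]
the induced equivalence of fibres is $\mu_{U\oplus\lambda}$.
\end{proof}

\section{Equivariant polynomial functors}\label{sec:poly}

We first construct polynomial approximations for functors on $\LL_H$. This is a calculus with one variable for each irreducible representation. We then show that these calculi, taken over all $H$, control the equivariant one.

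\subsection{Polynomial functors on fixed points}

Let $\fa$ be a set of isomorphism classes of $H$-representations. A functor $F\colon\LL_H\to\mathcal S$ is \emph{$\fa$-polynomial} if it is local for the maps $s_{W,V}^H$ with $W\in\fa$ and $V$ arbitrary. Let $T_\fa$ be the localisation onto these functors. The maps it inverts are the \emph{$\fa$-equivalences}, and $F$ is \emph{$\fa$-reduced} if $T_\fa F\simeq *$.

The construction below is that of Weiss \cite{Wei98}; a general form is \cite[Theorem A]{ABFJ26}.

\begin{prop}\label{prop:approx}\leavevmode
\begin{enumerate}
\item The endofunctor $T_\fa$ preserves finite limits and filtered colimits.
\item Let $W\in\fa$. If there is a constant $c$ such that $f(V)$ is $(\dim\ip WV-c)$-connected for all $V$, then $f$ is an $\fa$-equivalence. In particular, $T_\fa$ depends only on the upward closure of $\fa$.
\item An $\fa$-equivalence that is right orthogonal to all $s^H_{W,V}$ with $W\in\fa$ is an equivalence. The $\fa$-equivalences form the saturated class generated by these maps.
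\end{enumerate}
\end{prop}

\begin{proof}
Put $\tau_WF(V)=\Map(S_W(V,-)^H,F)$, with its natural map $\rho_W\colon F\to\tau_WF$. The map $s^H_{W,V}$ is the Day convolution of $s^H_{W,0}$ with $\LL_H(V,-)$, for the direct sum on $\LL_H$. So $\rho_W$ is the internal hom out of $s^H_{W,0}$. Hence the functors $\tau_W$ commute with each other, compatibly with the maps $\rho_W$. They preserve limits and, by Lemma \ref{lem:cells}, filtered colimits. Let $t_W=\colim_k\tau_W^k$.

If $f$ satisfies the estimate in (2), then Lemma \ref{lem:cells}(2) shows that $\tau_Wf$ satisfies it with $c-1$ in place of $c$. So $t_Wf$ is an equivalence. This applies to $f=s^H_{W',V}$ for every $W'\supseteq W$. Indeed, its value at $V'$ is the sphere bundle of a vector bundle of rank $\dim\ip{W'}{V'}-\dim\ip{W'}V$.

Write $s=s^H_{W,V}$ and $t=t_W$. The map of arrows $\Map(s,F)\to\Map(s,tF)$ factors through $\Map(ts,tF)$, which is an equivalence. Apply this to each $\tau_W^kF$, noting that $t\tau_W^kF=tF$. By compactness, $\Map(s,tF)$ is the colimit of the arrows $\Map(s,\tau_W^kF)$, and each of these maps to the colimit through an equivalence. Therefore $\Map(s,tF)$ is an equivalence, and $tF$ is $\{W\}$-polynomial. As $t$ commutes with $\tau_W$ and $\rho_W$, it follows that $t$ inverts $\rho_W$, and so inverts $F\to tF$. By \cite[Proposition 5.2.7.4]{Lur09}, $t_W=T_{\{W\}}$.

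Enumerate the countable set $\fa$ as $W_1,W_2,\dots$. Each $t_W$ preserves $\{W'\}$-polynomial functors, and these are closed under filtered colimits. Hence $T_\fa=\colim_nt_{W_n}\cdots t_{W_1}$. This proves (1) and (2).

A map $f$ is right orthogonal to the maps in (3) exactly when the naturality square of $\rho_W$ at $f$ is cartesian for all $W\in\fa$. This property is preserved by every $\tau_{W'}$ and by filtered colimits. So $f$ is a base change of $T_\fa f$, which gives the first assertion. For the second, factor an $\fa$-equivalence as a map in the saturated class followed by a right orthogonal map \cite[Proposition 5.5.5.7]{Lur09}. The latter is an $\fa$-equivalence, and so is invertible.
\end{proof}

Write $\square$ for the pushout product with respect to the cartesian product. We use the generalised Blakers--Massey theorem \cite[Theorem 4.1.1]{ABFJ20} in the following form. Given a pushout of maps $f\colon Z\to X$ and $g\colon Z\to Y$ in an $\infty$-topos, every left exact localisation that inverts the pushout product $\Delta f\,\square\,\Delta g$ of the diagonals also inverts the gap map $Z\to X\times_{X\sqcup_ZY}Y$.

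Put $\fa\oplus\fb=\{W\oplus W':W\in\fa,\ W'\in\fb\}$.

\begin{prop}\label{prop:BM}
Let $f$ be an $\fa$-equivalence and $g$ a $\fb$-equivalence. Then $f\,\square\,g$ is an $(\fa\oplus\fb)$-equivalence. If $f$ and $g$ have the same source, so is the gap map of their pushout. If $F$ is pointed and $\fa$-reduced, then
\[
F\to\Omega\Sigma F,\qquad\Sigma\Omega F\to F,\qquad F\to QF
\]
are $(\fa\oplus\fa)$-equivalences.
\end{prop}

\begin{proof}
In each variable, the maps for which the first claim holds form a saturated class. By Proposition \ref{prop:approx}(3), we may take $f=s^H_{W,V}$ and $g=s^H_{W',V'}$. At $U$, their pushout product is the sphere bundle of a vector bundle of rank $\dim\ip{W\oplus W'}U-c$, with $c$ constant. So Proposition \ref{prop:approx}(2) applies. The second claim follows from the Blakers--Massey theorem, since left exact localisations preserve diagonals.

The map $F\to\Omega\Sigma F$ is the gap map for two copies of $F\to *$. Applying this to each $\Sigma^kF$, looping and taking the colimit deals with $F\to QF$. Finally, $\Sigma\Omega F\to F$ is the base change along the diagonal of $F\vee F\to F\times F$, which is the pushout product of two copies of $*\to F$.
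\end{proof}

Being left exact, $T_\fa$ can be applied levelwise to spectrum objects. This gives the localisation of $\Fun(\LL_H,\Sp)$ onto the functors $E$ with $E^{(W)}\simeq0$ for all $W\in\fa$. It commutes with $\Omega^\infty$. It is exact and preserves filtered colimits, so both the polynomial and the reduced spectrum-valued functors are closed under all colimits. Let $\Loc(\fa)$ be the localising subcategory generated by the $\Sph_W$ with $W\in\fa$.

\begin{lem}\label{lem:loc}
Let $\fb\subseteq\fa$ be upward closed.
\begin{enumerate}
\item The functor $\Sph_W$ is $\fa$-reduced if $W\in\fa$, and is $\fa$-polynomial otherwise. This also holds for infinite-dimensional induced representations $W$.
\item The $\fb$-polynomial, $\fa$-reduced functors $\LL_H\to\Sp$ are exactly the objects of $\Loc(\fa\setminus\fb)$.
\item Suppose that $\fa\oplus\fa\subseteq\fb$. If $E$ is as in \textup{(2)} and $\Omega^\infty E\simeq *$, then $E\simeq0$.
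\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\Sph_W$ is the cofibre of $\Sigma^\infty_+s^H_{W,0}$, so it is reduced if $W\in\fa$. Otherwise $\LL_H(U,W)$ is empty for all $U\in\fa$, and Proposition \ref{prop:spheres} applies. For infinite-dimensional $W$, take the colimit over the finite-dimensional subrepresentations.

(2) One inclusion follows from (1). For the other, the functor $\fib(T_\fb\to T_\fa)$ preserves colimits and fixes every $\fb$-polynomial, $\fa$-reduced functor. It fixes $\Sph_W$ if $W\in\fa\setminus\fb$ and annihilates it otherwise. Now use Lemma \ref{lem:cells}(3).

(3) The spectra $E(V)$, and hence all the spectra $E^{(U)}(V)$, have homotopy only in negative degrees. Suppose that $E^{(U\oplus\lambda)}\simeq0$ for an irreducible summand $\lambda$ of $U$. By Proposition \ref{prop:fibre},
\[
E^{(U)}(V)\simeq\Omega^{k\ip U\lambda}E^{(U)}(V\oplus k\lambda)\quad\text{for all }k.
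\]
Since $\ip U\lambda\neq0$, this forces $E^{(U)}\simeq0$. For $W\in\fa$ we have $E^{(W\oplus W)}\simeq0$, and removing the summands of the second copy one at a time gives $E^{(W)}\simeq0$. Thus $E$ is both $\fa$-polynomial and $\fa$-reduced.
\end{proof}

\subsection{Polynomial approximation}

\begin{definition}
Let $I$ be a system. A $G$-functor is \emph{$I$-polynomial} if it is local for the maps $G\times_Hs_{W,V}$, where $H\leq G$, $W\in I(H)$ and $V$ is any $H$-representation. We write $T_I$ for the localisation, and define \emph{$I$-equivalences} and \emph{$I$-reduced} functors as before. In $\Esp$ we use the same terms for the localisation at all shifts of the maps $\Sigma^\infty_+G\times_Hs_{W,V}$.
\end{definition}

The description of $S_W(V,-)$ as a homotopy colimit turns this into the condition given in the introduction. The fixed points of a polynomial functor need not be polynomial. Equivalences, however, can be tested on fixed points.

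\begin{thm}\label{thm:fixed}
Let $f\colon X\to Y$ be a map of $G$-functors.
\begin{enumerate}
\item If $X$ and $Y$ are $I$-polynomial and $f^K$ is an $I(K)$-equivalence for all $K\leq H$, then $f$ is an equivalence of $H$-functors.
\item The map $f$ is an $I$-equivalence if and only if $f^H$ is an $I(H)$-equivalence for every $H\leq G$.
\end{enumerate}
Consequently $T_I$ is left exact, and depends only on the ideal generated by $I$.
\end{thm}

\begin{proof}
(1) By induction, we may assume that $f^K$ is an equivalence for all $K<H$. Since $X$ and $Y$ are local, $f$ is right orthogonal in $\EE_H$ to $s_{W,V}$ for $W\in I(H)$. Apply Lemma \ref{lem:relative} to the source of $s_{W,V}$ and the Yoneda lemma to its target. This shows that $f^H$ is right orthogonal to $s^H_{W,V}$. By Proposition \ref{prop:approx}(3), $f^H$ is an equivalence.

(2) For $W\in I(K)$, formula \eqref{eq:induced} expresses $(G\times_Ks_{W,V})^H$ as a colimit of maps $s^H_{W_x,V_x}$ with $W_x\in I(H)$. Since $(-)^H$ preserves colimits, it sends all $I$-equivalences to $I(H)$-equivalences. Conversely, suppose that every $f^H$ is an $I(H)$-equivalence. By what we have just shown, so is every $(T_If)^H$. Then $T_If$ is an equivalence by (1).

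By (2) and Proposition \ref{prop:approx}, the $I$-equivalences depend only on the ideal generated by $I$ and are stable under base change. The latter implies left exactness \cite[Proposition 6.2.1.1]{Lur09}.
\end{proof}

\begin{rem}
Let $G=C_2$. By the last assertion, the functors that are polynomial for the ideal $(p,q)$ are the strongly $(p,q)$-polynomial functors of \cite{Yav25}, and the localisation is the functor $T_{p,q}$ of that paper. The functors called $(p,q)$-polynomial there are those that are polynomial for the ideal $(p+1,q)\cup(p,q+1)$.
\end{rem}

\begin{prop}\label{prop:phi}
A functor $E\in\Esp$ is $I$-polynomial if and only if every $\Phi^HE$ is $I(H)$-polynomial. Moreover $\Phi^HT_I\simeq T_{I(H)}\Phi^H$, so $E$ is $I$-reduced if and only if every $\Phi^HE$ is $I(H)$-reduced.
\end{prop}

\begin{proof}
The functor $E$ is $I$-polynomial when $\Nat(\JJ_W(V,-),E)^H\simeq0$ for all $H$, $V$ and $W\in I(H)$. Since $I$ is closed under restriction, this is equivalent to the vanishing of all these $H$-spectra, and so to the vanishing of all their geometric $H$-fixed points. By Lemma \ref{lem:phinat}, the latter are $(\Phi^HE)^{(W)}(V)$. As in the previous proof, $\Phi^H$ sends $I$-equivalences to $I(H)$-equivalences. It therefore commutes with localisation.
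\end{proof}

\section{Equivariant functors in a range of degrees}\label{sec:ranges}

Fix ideals $J\subseteq I$ and put $P(H)=I(H)\setminus J(H)$. Recall that $\HH(I,J)$ consists of the pointed $G$-functors that are $J$-polynomial and $I$-reduced. Let $\Hsp(I,J)\subseteq\Esp$ be its spectrum-valued analogue. A space differs from a genuine infinite loop space in having Whitehead products and in lacking transfers. The two metastability conditions remove these two differences.

\subsection{Direct sums and stability}

Since $J$ is upward closed, (M1) says that $I(H)\oplus I(H)\subseteq J(H)$ for all $H$.

\begin{prop}\label{prop:stable}
The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \textup{(M1)} holds.
\item The $\infty$-category $\HH(I,J)$ is stable.
\item For all $I$-reduced pointed $G$-functors $X$ and $Y$, the map $T_J(X\vee Y)\to T_J(X\times Y)$ has a retraction.
\end{enumerate}
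\end{prop}

\begin{proof}
Assume (a). The category $\HH(I,J)$ is closed under finite limits. By Proposition \ref{prop:BM} and Theorem \ref{thm:fixed}, the functors $T_J\Sigma$ and $\Omega$ are inverse self-equivalences of it. This gives (b). If (b) holds, the map in (c) is the comparison from a coproduct to a product in a stable $\infty$-category, so it is invertible.

Assume (c) and let $W,W'\in I(H)$. The functors $A=G_+\wedge_HS^{W\otimes-}$ and $B=G_+\wedge_HS^{W'\otimes-}$ are $I$-reduced. Consider
\[
\iota\colon\Sigma A^H\vee\Sigma B^H\to\Sigma A^H\times\Sigma B^H.
\]
By (c) and Theorem \ref{thm:fixed}, $T_{J(H)}\iota$ has a retraction. The map $\Omega\iota$ has a section, given by concatenating loops. Hence $\Omega\iota$ is a $J(H)$-equivalence, and $\Omega\fib(\iota)$ is $J(H)$-reduced.

By Ganea's formula \cite{Gan65}, $\fib(\iota)\simeq\Sigma(\Omega\Sigma A^H\wedge\Omega\Sigma B^H)$. This has $\Sigma C$ as a natural retract, where $C=A^H\wedge B^H$. Thus $\Omega\Sigma C$ is $J(H)$-reduced. So are $\Sigma\Omega\Sigma C$, its retract $\Sigma C$, and $\Sigma^\infty C$.

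By \eqref{eq:induced}, the component $N$ of $(eH,eH)$ in $(G/H)^H\times(G/H)^H$ contributes a summand of $\Sigma^\infty C$ that is a colimit of copies of $\Sph_{W\oplus W'}$. If $W\oplus W'\notin J(H)$, this summand is also $J(H)$-polynomial by Lemma \ref{lem:loc}, so it vanishes. That is impossible, because its value at $0$ is $\Sigma^\infty_+N$.
\end{proof}

\subsection{Induction and transfers}

For $K\leq H$ and a $K$-representation $W$, Frobenius reciprocity gives an isomorphism
\begin{equation}\label{eq:frob}
\Sph_W(V|_K)\cong\Sph_{\Ind_K^HW}(V),
\end{equation}
natural in $V\in\LL_H$. Under (M2), it places everything transferred from a proper subgroup above the range.

\begin{prop}\label{prop:transfer}
Assume \textup{(M2)} and let $E\in\Hsp(I,J)$. For every $H$, the natural map
\[
(\Omega^\infty E)^H\to\Omega^\infty\Phi^HE
\]
is a $J(H)$-equivalence to a $J(H)$-polynomial functor.
\end{prop}

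\begin{proof}
The target is polynomial by Proposition \ref{prop:phi}. For $K\leq H$ and a $K$-spectrum $Z$, consider the following two functors of $V\in\LL_H$:
\[
\alpha_{K,Z}(V)=(E\PP_{K+}\wedge Z\wedge E(V))^K,\qquad\beta_{K,Z}(V)=(Z\wedge E(V))^K.
\]
We show by induction on $K$, for all $Z$ at once, that $\alpha_{K,Z}$ is $J(H)$-reduced, and that $\beta_{K,Z}$ is $J(H)$-reduced if $K<H$.

The space $E\PP_K$ is built from orbits $K/L$ with $L<K$. By the Wirthm\"uller equivalence, $\alpha_{K,Z}$ is therefore a colimit of functors $\beta_{L,S^T\wedge Z}$, which are reduced by induction.

Now let $K<H$. By \eqref{eq:isotropy}, the cofibre of $\alpha_{K,Z}\to\beta_{K,Z}$ is $V\mapsto\Phi^KZ\wedge(\Phi^KE)(V|_K)$. Proposition \ref{prop:phi} and Lemma \ref{lem:loc}(2) give $\Phi^KE\in\Loc(P(K))$. By \eqref{eq:frob}, the cofibre lies in the localising subcategory generated by the functors $\Sph_{\Ind_K^HW}$ with $W\in P(K)$. These are $J(H)$-reduced by (M2), which completes the induction.

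The fibre of $E(-)^H\to\Phi^HE$ is $\alpha_{H,Z}$ with $Z$ the sphere spectrum. So this map is a $J(H)$-equivalence, and it remains one after applying $\Omega^\infty$.
\end{proof}

\section{The equivariant classification theorem}\label{sec:class}

As in \cite{BO13,Yav25}, the classification is a composite of two comparisons,
\[
\DD(I,J)\xrightarrow{\ \FF\ }\Hsp(I,J)\xrightarrow{\ \Omega^\infty\ }\HH(I,J).
\]
The first is always an equivalence. The second is defined and is an equivalence precisely in the metastable case.

\subsection{Spectrum-valued functors as diagrams}

For a diagram $\Theta$ and a functor $E$, put
\[
\FF\Theta(V)=\int^{W\in\LL}\Theta(W)\wedge S^{W\otimes V},\qquad\partial E(W)=\Nat(S^{W\otimes-},E).
\]
These functors are adjoint. Each $H$-functor $S^{W\otimes-}$ is finite, so $\partial$ preserves fibrations and acyclic fibrations. For every system $R$ we obtain a derived adjunction $\FF\colon\DD_R\rightleftarrows\Esp:\!\partial$.

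\begin{thm}\label{thm:spectra}
For every system $R$, the functor $\FF\colon\DD_R\to\Esp$ is fully faithful. Its essential image consists of the $E$ with $\Phi^HE\in\Loc(R(H))$ for all $H$. In particular, $\FF$ is an equivalence when $R$ contains all degrees. For ideals $J\subseteq I$, it induces an equivalence
\[
\DD(I,J)\simeq\Hsp(I,J).
\]
If $P=I\setminus J$ is closed under restriction, then also $\DD_P\simeq\Hsp(I,J)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:phinat}, $\partial$ preserves colimits and
\begin{equation}\label{eq:partial}
\Phi^H(\partial E(U))\simeq\map(\Sph_U,\Phi^HE).
\end{equation}
So it suffices to check that the unit is an equivalence on a generator $\Theta=\Sigma^\infty_+G\times_K\LL(-,W)$, with $W\in R(K)$. Here $\FF\Theta=\Sigma^\infty G_+\wedge_KS^{W\otimes-}$. Evaluate the unit at an $H$-representation $U$ and apply $\Phi^H$. By \eqref{eq:induced} and \eqref{eq:partial}, the result is the colimit over $x\in(G/K)^H$ of the maps
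\[
\Sigma^\infty_+\LL_H(U,W_x)\to\map(\Sph_U,\Sph_{W_x}).
\]
These are equivalences by Proposition \ref{prop:spheres}. Thus $\FF$ is fully faithful.

The same calculation shows that $\Phi^H\FF\Theta\in\Loc(R(H))$ for the generators, and hence for all $\Theta$. Conversely, suppose that $\Phi^HE\in\Loc(R(H))$ for all $H$, and let $C$ be the cofibre of the counit $\FF\partial E\to E$. Then $\Phi^HC\in\Loc(R(H))$ and $\partial C\simeq0$ in $\DD_R$. By \eqref{eq:partial}, $\map(\Sph_U,\Phi^HC)\simeq0$ for all $U\in R(H)$. So $\Phi^HC\simeq0$ for all $H$, and $C\simeq0$.

The statements about all degrees and about $\DD_P$ now follow from Lemma \ref{lem:cells}(3), Lemma \ref{lem:loc}(2) and Proposition \ref{prop:phi}. In the same way, $\DD_I$ is identified with the $I$-reduced functors. Finally, $\Loc(J(H))$ is the category of $J(H)$-reduced functors. Hence $\Phi^HE$ is $J(H)$-polynomial exactly when \eqref{eq:partial} vanishes for all $U\in J(H)$. So $E$ is $J$-polynomial exactly when $\partial E$ vanishes on $J$.
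\end{proof}

\subsection{The classification in the metastable range}

\begin{thm}\label{thm:main}
For ideals $J\subseteq I$, the following are equivalent.
\begin{enumerate}[(i)]
\item The functor $\Omega^\infty\FF$ is an equivalence from $\DD(I,J)$ onto $\HH(I,J)$.
\item Every object of $\HH(I,J)$ is equivalent to $\Omega^\infty E$ for some $E\in\Esp$.
\item Conditions \textup{(M1)} and \textup{(M2)} hold.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii).

\emph{(iii) implies (i).} Let $E\in\Hsp(I,J)$. Then $\Omega^\infty E$ is $J$-polynomial by adjunction. By Proposition \ref{prop:transfer}, its $H$-fixed points are $I(H)$-equivalent to $\Omega^\infty\Phi^HE$, which is $I(H)$-reduced. So $\Omega^\infty E$ is $I$-reduced by Theorem \ref{thm:fixed}. Since $\Sigma^\infty$ and $T_J$ preserve $I$-reduced functors, we obtain an adjunction
\[
T_J\Sigma^\infty\colon\HH(I,J)\rightleftarrows\Hsp(I,J):\!\Omega^\infty.
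\]
By Theorem \ref{thm:spectra}, it is enough to show that the unit is an equivalence and that the right adjoint is conservative.

For $X\in\HH(I,J)$, Proposition \ref{prop:phi} gives a commutative square
\[\begin{tikzcd}
X^H\ar[r]\ar[d]&(\Omega^\infty T_J\Sigma^\infty X)^H\ar[d]\\
Q(X^H)\ar[r]&\Omega^\infty T_{J(H)}\Sigma^\infty X^H.
\end{tikzcd}\]
The left map is a $J(H)$-equivalence by (M1) and Proposition \ref{prop:BM}. The right map is one by (M2) and Proposition \ref{prop:transfer}. The bottom map is one because $T_{J(H)}$ commutes with $\Omega^\infty$. So the top map is a $J(H)$-equivalence for every $H$, and the unit is an equivalence by Theorem \ref{thm:fixed}(1).

Suppose that $E\in\Hsp(I,J)$ and $\Omega^\infty E\simeq *$. Proposition \ref{prop:transfer} gives $\Omega^\infty\Phi^HE\simeq *$, and Lemma \ref{lem:loc}(3) gives $\Phi^HE\simeq0$ for all $H$. Hence $E\simeq0$. Since $\Omega^\infty$ preserves fibres and its source is stable, it is conservative.

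\emph{(ii) implies (M1).} The map $\Sigma^\infty(X\vee Y)\to\Sigma^\infty(X\times Y)$ has a retraction, so every map $X\vee Y\to\Omega^\infty E$ extends over $X\times Y$. If $X$ and $Y$ are $I$-reduced, (ii) lets us apply this to $X\vee Y\to T_J(X\vee Y)$. This gives condition (c) of Proposition \ref{prop:stable}.

\emph{(ii) implies (M2).} Let $K<H$ and $W\in P(K)$. Let $\widetilde E\PP_K$ be the cofibre of $E\PP_{K+}\to S^0$, and put
\[
A=\widetilde E\PP_K\wedge S^{W\otimes-},\qquad X=G_+\wedge_KA.
\]
By \eqref{eq:induced}, $X^L$ is trivial unless $L$ is conjugate to $K$. In that case it is a colimit of functors $S^{\ip{W'}-}$ with $W'\in P(L)$. Thus $X$ is $I$-reduced. Also $\Sigma^\infty X$, and hence $QX$, is $J$-polynomial by Lemma \ref{lem:loc} and Proposition \ref{prop:phi}. So $X\to QX$ factors through a map
\[
u\colon T_JX\to QX.
\]
By (ii), the map $X\to T_JX$ extends to a map $r\colon QX\to T_JX$, and $ru\simeq\id$.

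We claim that $u$ is an equivalence. For $L\leq K$, the fixed points of $X$ at all proper subgroups of $L$ are trivial. So $(QX)^L\simeq Q(X^L)$ by \eqref{eq:isotropy}. We already know (M1), so $u^L$ is a $J(L)$-equivalence by Proposition \ref{prop:BM}. Theorem \ref{thm:fixed}(1) shows that $u$ is an equivalence of $K$-functors. Hence $ur\simeq\id$ after restriction to $K$.

Let $T$ be the tangent representation of $G/K$. At each inner product space $U$, apply the Wirthm\"uller equivalence for $K\times O(U)\leq G\times O(U)$. The collapse map is natural in $U$, so we obtain
\[
QX\simeq\coind_K^GZ,\qquad Z=Q(S^T\wedge A).
\]
A map into a coinduced functor is determined up to homotopy by its restriction to $K$. So $ur\simeq\id$, which proves the claim. Since $X^H$ is trivial, it follows that $(QX)^H$ is $J(H)$-reduced.

We now compute $(QX)^H$. The functor $Z^L$ is trivial for $L<K$, and $Z^K\simeq\Omega^\infty\Sigma^d\Sph_W$ with $d=\dim T^K$. Lemma \ref{lem:relative}, applied to $Z\to *$, and \eqref{eq:induced} give
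\[
(QX)^H(V)\simeq\Map_{\EE_K}(G\times_H\LL(V,-),Z)\simeq\lim_{x\in(G/H)^K}Z^K(V_x),
\]
naturally in $V\in\LL_H$. Let $F$ be the factor belonging to the component $N$ of $eH$. It is a retract of $(QX)^H$, so it is $J(H)$-reduced. By \eqref{eq:frob}, it is a limit over $N$ of copies of $\Omega^\infty\Sigma^d\Sph_{\Ind_K^HW}$. If $\Ind_K^HW\notin J(H)$, then $F$ is also $J(H)$-polynomial by Lemma \ref{lem:loc}(1), and so is trivial. But $F(0)=\Map(N,QS^d)$ has $QS^d$ as a retract. Therefore $\Ind_K^HW\in J(H)$.
\end{proof}

The smallest ranges give back the classification of homogeneous functors.

\begin{ex}\label{ex:homog}
Let $W\neq0$ be a $G$-representation. Let $I(H)$ consist of the representations that contain $W|_H$, and $J(H)$ of those that contain it properly. The pair is metastable, since $W\oplus W$ and $W\otimes\Ind_K^H\R$ properly contain $W$. The range $P(H)=\{W|_H\}$ is closed under restriction.

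Evaluation at $W$ identifies $\DD_P$ with genuine $G$-spectra with an action of $O(W)$, on which $G$ acts by conjugation. Indeed, evaluation preserves and detects equivalences, and its left adjoint is a Kan extension along a full inclusion. So the functors in $\HH(I,J)$ are exactly those of the form
\[
V\mapsto\Omega^\infty[(S^{W\otimes V}\wedge\Theta)_{hO(W)}].
\]
For $G=C_2$ and $W=\R^{p,q}$ with $p,q\geq1$, this is the theorem of \cite{Yav25}.
\end{ex}

Let $D_n$ be the ideal of all representations of dimension at least $n$.

\begin{cor}\label{cor:ranges}\leavevmode
\begin{enumerate}
\item Let $G=C_2$, and let $J\subseteq I=(p,q)$ be generated by $C_2$-representations. The conditions of Theorem \ref{thm:main} hold if and only if $J$ contains $\R^{2p,2q}$ and $\R^{p+q,p+q}$.
\item For any $G$ and $n\leq m$, they hold for $(D_n,D_{m+1})$ if and only if $m\leq2n-1$.
\end{enumerate}
\end{cor}

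\begin{proof}
(1) If $J=I$, both statements hold. Otherwise the generators of $J$ have dimension greater than $p+q$, so the least elements of $P(C_2)$ and $P(e)$ are $\R^{p,q}$ and $\R^{p+q}$. Then (M1) says that $\R^{2p,2q}\in J(C_2)$, and (M2) says that $\Ind_e^{C_2}\R^{p+q}=\R^{p+q,p+q}\in J(C_2)$.

(2) Condition (M1) says that $2n>m$. Induction from a proper subgroup at least doubles the dimension, so this implies (M2).
\end{proof}

\begin{ex}
Let $G=C_2$ and $p\neq q$. The functor $T_{2p,2q}(C_{2+}\wedge S^{\R^{p+q}\otimes-})$ lies in the stable $\infty$-category $\HH((p,q),(2p,2q))$, so it can be delooped any number of times. By the last part of the proof of Theorem \ref{thm:main}, it is not $\Omega^\infty$ of any functor to genuine $C_2$-spectra.
\end{ex}

\subsection{The classification beyond the metastable range}

\begin{thm}\label{thm:kinv}
Let $J\subseteq I\subseteq M$ be ideals, with $(I,J)$ metastable and $M(H)\oplus I(H)\subseteq J(H)$ for all $H$. Then $\kappa\mapsto\fib(\kappa)$ is an equivalence from the $\infty$-category of triples
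\[
\bigl(B\in\HH(M,I),\quad\Theta\in\DD(I,J),\quad\kappa\colon B\to\Omega^\infty\Sigma\FF\Theta\bigr)
\]
to $\HH(M,J)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the triples are the same as pointed maps $\kappa\colon B\to C$ with $B\in\HH(M,I)$ and $C\in\HH(I,J)$. Both $B$ and $C$ lie in $\HH(M,J)$, so the fibre does too.

For $X\in\HH(M,J)$, let $C_X$ be the cofibre of $X\to T_IX$. It is $I$-reduced. A map of arrows from $T_IX\to T_JC_X$ to $\kappa$ is the same as a map of arrows from $X\to T_IX$ to $\fib(\kappa)\to B$. As $B$ is $I$-polynomial, this is the same as a map $X\to\fib(\kappa)$. So $X\mapsto(T_IX\to T_JC_X)$ is left adjoint to the fibre functor.

The map $X\to *$ is an $M$-equivalence and $X\to T_IX$ is an $I$-equivalence. By Proposition \ref{prop:BM} and Theorem \ref{thm:fixed}, the gap map $X\to\fib(T_IX\to C_X)$ is a $J$-equivalence. Since $T_J$ is left exact, the unit is an equivalence.

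Finally, $T_I\fib(\kappa)\simeq B$, and the fibre of $\fib(\kappa)\to B$ is $\Omega C$. The functor $\Omega$ is an equivalence on $\HH(I,J)$, so the right adjoint is conservative.
\end{proof}

\begin{ex}
For every $G$ and $n\geq1$, the theorem applies to $D_{n+1}\subseteq D_n\subseteq D_1$. Thus the reduced functors of degree at most $n$, which form $\HH(D_1,D_{n+1})$, are classified by $n$ diagrams of genuine spectra and $n-1$ successive $k$-invariants.

Now let $G=C_2$, let $p,q\geq1$, and put $J=(p+1,q)\cup(p,q+1)$ and $I_k=(k,k)\cup J$. Then $I_1=(1,1)$, and $I_k=J$ for $k>\max(p,q)$. For $k\geq1$ we have $I_1(H)\oplus I_k(H)\subseteq I_{k+1}(H)$, which includes (M1) for $(I_k,I_{k+1})$. If $\R^m\in I_k(e)\setminus I_{k+1}(e)$, then $m\geq2k\geq k+1$, which gives (M2). So the theorem classifies every $(1,1)$-reduced functor that is $(p,q)$-polynomial in the sense of \cite{Yav25}, in at most $\max(p,q)$ steps.
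\end{ex}

\begin{rem}
Some reducedness hypothesis is needed in the last example. Let $F$ be any cofibrant functor from $\LL$ to pointed spaces, with trivial $C_2$-action. Then $\widetilde E\PP_{C_2}\wedge F$ has trivial underlying functor and has fixed points $V\mapsto F(V^{C_2})$. It is polynomial for the ideal $(0,1)$, and hence for $J$. So the $J$-polynomial functors include a copy of every non-equivariant functor.
\end{rem}

\begin{thebibliography}{ABFJ26}

\bibitem[ABFJ18]{ABFJ18} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{Goodwillie's calculus of functors and higher topos theory}, J. Topol. 11 (2018), 1100--1132.

\bibitem[ABFJ20]{ABFJ20} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{A generalized Blakers--Massey theorem}, J. Topol. 13 (2020), 1521--1553.

\bibitem[ABFJ26]{ABFJ26} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{Left exact monoidal localizations from tidy maps}, arXiv:2606.04263.

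\bibitem[ADL08]{ADL08} G.~Arone, W.~Dwyer and K.~Lesh, \emph{Loop structures in Taylor towers}, Algebr. Geom. Topol. 8 (2008), 173--210.

\bibitem[BH24]{BH24} P.~Bhattacharya and Y.~Hu, \emph{Equivariant Weiss calculus}, arXiv:2410.12087.

\bibitem[BKT25]{BKT25} D.~Barnes, M.~K\k{e}dziorek and N.~Taggart, \emph{A Dwyer--Rezk classification for polynomial functors in Weiss calculus}, arXiv:2508.03808.

\bibitem[BO13]{BO13} D.~Barnes and P.~Oman, \emph{Model categories for orthogonal calculus}, Algebr. Geom. Topol. 13 (2013), 959--999.

\bibitem[Gan65]{Gan65} T.~Ganea, \emph{A generalization of the homology and homotopy suspension}, Comment. Math. Helv. 39 (1965), 295--322.

\bibitem[Ill83]{Ill83} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem[LMS86]{LMS86} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

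\bibitem[Lur09]{Lur09} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[MM02]{MM02} M.~A.~Mandell and J.~P.~May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. 159 (2002), no.~755.

\bibitem[Wei95]{Wei95} M.~Weiss, \emph{Orthogonal calculus}, Trans. Amer. Math. Soc. 347 (1995), 3743--3796.

\bibitem[Wei98]{Wei98} M.~Weiss, \emph{Erratum: Orthogonal calculus}, Trans. Amer. Math. Soc. 350 (1998), 851--855.

\bibitem[Yav25]{Yav25} E.~Yavuz, \emph{$C_2$-equivariant orthogonal calculus}, arXiv:2501.14077.

\end{thebibliography}

\end{document}
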